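\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{Casimir repulsion between convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This paper addresses a question of Levin and Johnson, who asked
  whether a convex object can produce electrostatic or Casimir
  repulsion. We call a force repulsive when it tends to widen the gap
  between the objects. We construct two congruent tetrahedra, cut from
  the same homogeneous, non-magnetic, strongly uniaxial dielectric,
  that repel in vacuum. The construction applies to the full
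  electromagnetic interaction, at any temperature, and for any
  dispersion law with finite static response and the physical decay at
  high frequency. It rests on a small volume expansion of the force,
  for an orientation of the crystal at which the static dipole coupling
  vanishes along the axis of the bodies. We also show that a neutral
  convex conductor always attracts a point charge, and that a
  homogeneous convex dielectric never repels an atom at zero
  temperature.
\end{abstract}

\paragraph{keywords:}
  Casimir force, convex bodies, small volume asymptotics, polarization
  tensors, Maxwell equations.

\paragraph{AMS:} 81T55, 35Q61, 78M35, 47B10.

\section{Introduction}
\label{sec:intro}

Neutral bodies interact through the fluctuations of the
electromagnetic field, and the resulting Casimir energy is given by a
Fredholm determinant for essentially arbitrary shapes; see e.g.
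\cite{KK06,KK08,RKE,SW}. The sign of the force is much less well
understood. Repulsion can be obtained with an intervening fluid
\cite{DLP} or with magnetic materials \cite{Boyer}. For non-magnetic
bodies in vacuum, Kenneth and Klich \cite{KK06} proved that a body
attracts its mirror image (see also \cite{Bachas}), and Rahi, Kardar
and Emig \cite{RKE} ruled out stable equilibria. It had been
conjectured in \cite{KN} that conductors of any shape attract. This is
not the case: a small needle is repelled by a plate with a hole
\cite{LMRRJ}, and a point charge is repelled by a neutral hemispherical
shell \cite{LJ}.

Both examples depend on a hollow in one of the objects. At the end of
\cite{LJ}, Levin and Johnson ask whether a convex conductor can repel a
point charge, and they raise the same question for the Casimir force.
The meaning of repulsion has to be specified here. In \cite{LJ}, a force
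is repulsive when it points away from some plane separating the
objects. In the absence of symmetry this requirement is weak, since the
plane may be almost parallel to the line joining the objects, and a
lateral force then counts as repulsive. Effects of this kind are known
for anisotropic atoms, see \cite{Milton,SS}. Two disjoint convex bodies,
however, determine a distinguished direction, that of a shortest
segment joining them. We say that they \emph{repel} when the force on
the second body has a positive component in that direction, oriented
from the first body to the second. Equivalently, a small translation
along the force widens the gap at a positive rate. This implies
repulsion in the sense of \cite{LJ}, and it is the usual notion for
convex bodies with a common axis of revolution.

Our main objective is to show that convex bodies can repel in this
stronger sense. To our knowledge, no such example was known for
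homogeneous non-magnetic bodies in vacuum. The effect is absent from
the two standard limits of the theory: a dilation argument excludes it
when retardation is neglected, and also at zero temperature when
dispersion is neglected. We therefore look for a configuration in which
the first of these arguments is almost an equality. It consists of two
thin cones placed tip to tip and made of a uniaxial crystal whose optic
axis forms the angle $\arccos(1/\sqrt3)$ with the cones. The static
coupling then vanishes along the axis of the cones, and the non-retarded
energy hardly depends on the size of the gap. The sign of the force is
decided by the interference between the static and the retarded fields,
and this term can be made repulsive.

The answer is different when one of the objects is a point. We prove
that a neutral convex conductor attracts a point charge, which answers
the electrostatic question of \cite{LJ} in the above sense. We also
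prove that at zero temperature a homogeneous convex dielectric never
repels an atom, whatever the anisotropy and the dispersion of the two.

Our example requires strong anisotropy, and its force has a tangential
component larger than the repulsive one. We do not decide whether
convex bodies made of isotropic dispersive materials can repel.

Section \ref{sec:two} deals with two bodies. The regimes without
repulsion are identified in proposition \ref{prop:limits}, the expansion
of the force for thin bodies is given in theorem \ref{th:thin}, and the
main result is theorem \ref{th:main}. Point charges and atoms are
treated in section \ref{sec:point}, in theorems \ref{th:charge} and
\ref{th:atom}. Most proofs are collected in section \ref{sec:proofs}.

\section{Interaction between two convex bodies}
\label{sec:two}

In this section, we first recall the expression of the energy and derive
its elementary properties. We then expand the force for thin bodies and
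determine the sign of the leading term. Units are such that
$\hbar=c=k_B=1$. All function spaces are real, and $\|\cdot\|_2$ is the
Hilbert-Schmidt norm.

\subsection{The energy and the force}

For an imaginary frequency $i\kappa$ with $\kappa\geq0$, let $G_\kappa$
be the Fourier multiplier on $L^2(\R^3)^3$ with symbol
\begin{equation}\label{eq:symbol}
  \widehat G_\kappa(\xi)=\frac{\kappa^2I+\xi\otimes\xi}{\kappa^2+|\xi|^2}.
\end{equation}
The electric field created by a polarization $P$ is $-G_\kappa P$, and we
have $0\leq G_\kappa\leq I$. Away from the origin, the convolution kernel
of $G_\kappa$ is
\begin{equation}\label{eq:kernel}
  G_\kappa(w)=\frac{e^{-z}}{4\pi r^3}
  \Big((1+z+z^2)I-(3+3z+z^2)\frac{w\otimes w}{r^2}\Big),
  \quad r=|w|,\quad z=\kappa r.
\end{equation}
It is even in $w$ and satisfies
\begin{equation}\label{eq:bound}
  |G_\kappa(w)|+r|\nabla G_\kappa(w)|\leq Cr^{-3}e^{-\kappa r/2}.
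\end{equation}

At a given frequency, a homogeneous dielectric body is described by a
compact set $K$ and a symmetric matrix $\chi\geq0$, its permittivity
being $I+\chi$. Its transition operator is
\begin{equation}\label{eq:T}
  T(\kappa,K,\chi)=S(I+SG_\kappa S)^{-1}S,\qquad S=\chi^{1/2}\one_K.
\end{equation}
For two disjoint bodies with transition operators $T_1$ and $T_2$, we set
\begin{equation}\label{eq:Xi}
  Y=T_1^{1/2}G_\kappa T_2^{1/2},\qquad
  \Xi(\kappa,K_1,K_2)=-\log\det(I-YY^*).
\end{equation}
The matrices $\chi_j=\chi_j(\kappa)$ depend on the frequency, and are
assumed throughout to be continuous and bounded on $[0,\infty)$. The
Casimir free energy at temperature $\Theta\geq0$ is then
\begin{equation}\label{eq:E}
  \E=-\int_{[0,\infty)}\Xi(\kappa,K_1,K_2)\,dm(\kappa),
\end{equation}
where
$$
  dm=\frac{d\kappa}{2\pi}\quad\textrm{if }\Theta=0,\qquad
  m=\Theta\Big(\frac12\delta_0+\sum_{k\geq1}\delta_{2\pi k\Theta}\Big)
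  \quad\textrm{if }\Theta>0.
$$
This is the formula of \cite{KK06,KK08}, see also \cite{RKE}, with
$\det(I-T_1G_\kappa T_2G_\kappa)$ written in symmetric form. We take it
as the definition of $\E$. The force on the second body is
$F=-\nabla\E$, the gradient being taken with respect to translations of
$K_2$.

We will need the following facts. The positivity of $T$ and the bound
$\|Y\|<1$ are known \cite{KK08,RKE}.

\begin{proposition}\label{prop:basic}
  Let $\kappa\geq0$, and keep the matrices $\chi_1,\chi_2$ fixed, with
  norms at most $\Lambda$.
  \begin{itemize}
  \item[(i)] We have $0\leq T(\kappa,K,\chi)\leq\chi\one_K$. The operator
    $T$ is non-decreasing in $K$ and in $\chi$, and
    $T(\kappa,K,t\chi)\leq t\,T(\kappa,K,\chi)$ for $t\geq1$.
  \item[(ii)] The operator $Y$ is Hilbert-Schmidt and
    $\|Y\|\leq\Lambda/(1+\Lambda)$. The number $\Xi\geq0$ is
    non-decreasing in $K_1$ and in $K_2$, as long as these sets are
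    disjoint.
  \item[(iii)] For $\lambda>0$, we have
    $\Xi(\kappa,\lambda K_1,\lambda K_2)=\Xi(\lambda\kappa,K_1,K_2)$.
  \end{itemize}
\end{proposition}

\begin{proof}
  For a bounded operator $B$, the minimum of $\|v\|^2+\|f-Bv\|^2$ over
  $v$ is $\langle f,(I+BB^*)^{-1}f\rangle$. Taking $B=SG_\kappa^{1/2}$
  and $f=SE$ gives
  $$
  \langle E,TE\rangle=\min_v\Big\{\|v\|^2+
  \int_K(E-G_\kappa^{1/2}v)\cdot\chi\,(E-G_\kappa^{1/2}v)\,dx\Big\},
  $$
  from which all the statements in (i) follow.

  Since $T_j^{1/2}=\one_{K_j}T_j^{1/2}\one_{K_j}$, we may replace
  $G_\kappa$ in \eqref{eq:Xi} by $\one_{K_1}G_\kappa\one_{K_2}$. This
  operator has a bounded, compactly supported kernel, so $Y$ is
  Hilbert-Schmidt. Let $D_j=I+S_jG_\kappa S_j$. From
  $0\leq S_jG_\kappa S_j\leq\Lambda I$ we get
  $S_jG_\kappa S_j\leq\frac{\Lambda}{1+\Lambda}D_j$. The Cauchy-Schwarz
  inequality for the form of $G_\kappa$ then yields
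  $$
  |\langle S_1u_1,G_\kappa S_2u_2\rangle|\leq
  \frac{\Lambda}{1+\Lambda}\|D_1^{1/2}u_1\|\,\|D_2^{1/2}u_2\|.
  $$
  Thus $\|C_1G_\kappa C_2^*\|\leq\Lambda/(1+\Lambda)$ for
  $C_j=D_j^{-1/2}S_j$. As $T_j=C_j^*C_j$, the polar decomposition of
  $C_j$ gives the same bound for $Y$. By (i), enlarging $K_2$ increases
  $YY^*=T_1^{1/2}G_\kappa T_2G_\kappa T_1^{1/2}$, hence its eigenvalues,
  hence $\Xi$. For $K_1$ we use $Y^*Y$, which has the same non-zero
  eigenvalues.

  Finally, the unitary map $E\mapsto\lambda^{3/2}E(\lambda\,\cdot)$
  conjugates $G_\kappa$ to $G_{\lambda\kappa}$ and $\one_{\lambda K}$ to
  $\one_K$. This proves (iii).
\end{proof}

A translation of $K_2$ only shifts the argument of the kernel
\eqref{eq:kernel} in \eqref{eq:Xi}. By \eqref{eq:bound} and lemma
\ref{lem:det} of the appendix, $\Xi$ and its gradient decay exponentially
in $\kappa$. Hence $\E$ is finite, is of class $C^1$ with respect to
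translations, and tends to zero when $K_2$ is sent to infinity.

Assume now that $K_1$ and $K_2$ are convex. The convex set $K_2-K_1$ has
a unique point of minimal norm, which we write as $\delta n$ with
$\delta>0$ and $|n|=1$. We call $\delta$ the \emph{gap} and $n$ the
\emph{normal}. Note that $n$ is the gradient of the gap with respect to
translations of $K_2$. The bodies repel when
\begin{equation}\label{eq:repel}
  F\cdot n>0.
\end{equation}
The next result shows that \eqref{eq:repel} cannot be detected in either
of the usual limits.

\begin{proposition}\label{prop:limits}
  Let $K_1,K_2$ be disjoint homogeneous convex bodies. Then
  $\Xi(0,K_1,K_2+tn)\leq\Xi(0,K_1,K_2)$ for all $t\geq0$ and all
  $\chi_1,\chi_2$. In particular, there is no repulsion in the
  non-retarded model, where $G_\kappa$ is replaced by $G_0$. There is no
  repulsion either for \eqref{eq:E} when $\Theta=0$ and $\chi_1,\chi_2$ do
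  not depend on $\kappa$.
\end{proposition}

\begin{proof}
  Choose the origin so that $0\in K_1$ and $K_2=\delta n+K_2'$ with
  $0\in K_2'$. For $\lambda\geq1$, convexity gives
  $\lambda^{-1}K_1\subset K_1$ and $\lambda^{-1}K_2'\subset K_2'$. By
  proposition \ref{prop:basic}, for fixed matrices $\chi_j$,
  $$
  \Xi(\kappa,K_1,\lambda\delta n+K_2')
  =\Xi(\lambda\kappa,\lambda^{-1}K_1,\delta n+\lambda^{-1}K_2')
  \leq\Xi(\lambda\kappa,K_1,K_2).
  $$
  The first statement is the case $\kappa=0$. For the last one,
  integration in $\kappa$ shows that the value of $-\E$ at gap
  $\lambda\delta$ is at most $\lambda^{-1}$ times its value at gap
  $\delta$.
\end{proof}

\subsection{Asymptotic expansion for thin bodies}

Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$, let $L>0$, and let
$\Delta\subset\R^2$ be a closed triangle of unit area containing the
origin. For $\tau>0$, we introduce the tetrahedra
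$$
  K=\big\{(s,sy):\ 0\leq s\leq L,\ y\in\Delta\big\},\qquad
  K^\tau=A_\tau K,\qquad A_\tau=\mathrm{diag}(1,\tau,\tau^2).
$$
For small $\tau$, the set $K^\tau$ is a narrow blade with its tip at the
origin, directed along $e_1$ and flattened in the direction $e_3$. We
consider the bodies
\begin{equation}\label{eq:bodies}
  K_1=-K^\tau,\qquad K_2=a+K^\tau,\qquad a\in H:=\{a\in\R^3:\ a_1>0\},
\end{equation}
both with susceptibility $\chi(\kappa)$, and we denote by $\E^\tau(a)$ and
$F^\tau(a)$ the corresponding energy and force. We have the following
expansion:

\begin{theorem}\label{th:thin}
  As $\tau\to0$, uniformly for $a$ in compact subsets of $H$,
  $$
  \E^\tau(a)=-\tau^6\Phi_M(a)+o(\tau^6),\qquad
  F^\tau(a)=\tau^6\nabla\Phi_M(a)+o(\tau^6),
  $$
  where
  \begin{equation}\label{eq:PhiM}
    \Phi_M(a)=\int\!\int_0^L\!\!\int_0^L
    \tr\Big[\big(M(\kappa)G_\kappa(a+(s+t)e_1)\big)^2\Big]
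    s^2t^2\,ds\,dt\,dm(\kappa),
  \end{equation}
  and the polarization tensor $M$ is given by
  \begin{equation}\label{eq:M}
    M=\chi-\frac{\chi e_3\otimes\chi e_3}{1+e_3\cdot\chi e_3}.
  \end{equation}
\end{theorem}

\begin{remark}
  No smallness of $\chi$ is required. The matrix \eqref{eq:M} is the
  polarization tensor of a thin layer, familiar from small volume
  expansions for the conductivity equation \cite{BFV,CV}. The proof given
  in section \ref{sec:proofs} obtains it from the limit of the rescaled
  symbol \eqref{eq:symbol}, which is the mechanism that makes the stray
  field local in thin magnetic films \cite{GJ}.
\end{remark}

\subsection{The case of a uniaxial crystal}

We now choose
\begin{equation}\label{eq:chi}
  \chi(\kappa)=\alpha(\kappa)\,d\otimes d
  +\alpha_\perp(\kappa)(I-d\otimes d),
  \qquad d=\frac{1}{\sqrt3}\,(1,-\sqrt2,0),
\end{equation}
where $\alpha$ and $\alpha_\perp$ are continuous, bounded and
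non-negative. We make the following assumption:

\medskip
\noindent\textbf{(H-1)}\quad
$\displaystyle 0<B:=\int\kappa^2\alpha(\kappa)^2\,dm(\kappa)<\infty$.
\medskip

\noindent It holds at every temperature when $\alpha>0$ and
$\alpha(\kappa)=O(\kappa^{-2})$ at infinity, for instance for the Lorentz
model $\alpha(\kappa)=\omega_p^2/(\omega_0^2+\gamma\kappa+\kappa^2)$ with
$\omega_p,\omega_0>0$ and $\gamma\geq0$.

Since $d\cdot e_3=0$, we have $M=\alpha\,d\otimes d$ when
$\alpha_\perp=0$. We denote by $\Phi$ the function \eqref{eq:PhiM} in
that case. Its radial derivative has a finite limit at contact:

\begin{proposition}\label{prop:contact}
  Assume \textbf{(H-1)}. Then, for every unit vector $n\in H$,
  $$
  \lim_{\delta\to0^+}n\cdot\nabla\Phi(\delta n)=n\cdot V,
  \qquad V=(V_1,V_2,0),
  $$
  where, with $z=\kappa(s+t)$,
  \begin{align}
    V_1&=-\frac{1}{18\pi^2}\int\!\int_0^L\!\!\int_0^L
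    \kappa^2\alpha^2\,z^2(1+z)\,e^{-2z}\,
    \frac{s^2t^2}{(s+t)^5}\,ds\,dt\,dm(\kappa),\label{eq:V1}\\
    V_2&=\frac{\sqrt2}{6\pi^2}\int\!\int_0^L\!\!\int_0^L
    \kappa^2\alpha^2\Big(1+z+\frac{z^2}{3}\Big)e^{-2z}\,
    \frac{s^2t^2}{(s+t)^5}\,ds\,dt\,dm(\kappa).\label{eq:V2}
  \end{align}
\end{proposition}

Both integrals are finite and $V_2>0$. For every $L$, there are therefore
unit vectors $n$ that satisfy

\medskip
\noindent\textbf{(H-2)}\quad $n_1>0$ and $n\cdot V>0$.
\medskip

\noindent It is enough to take $n=(\cos\varphi,\sin\varphi,0)$ with
$0<\varphi<\frac\pi2$ and $\tan\varphi>|V_1|/V_2$. Our main result is the
following:

\begin{theorem}\label{th:main}
  Let $\Theta\geq0$ and $L>0$, and assume \textbf{(H-1)} and
  \textbf{(H-2)}. There exists $\delta_+>0$ such that, for every
  $\delta_-\in(0,\delta_+)$, there is $\nu>0$ with the following
  property. If $0\leq\alpha_\perp\leq\nu\alpha$, then for all sufficiently
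  small $\tau$ and all $\delta\in[\delta_-,\delta_+]$, the tetrahedra
  $-K^\tau$ and $\delta n+K^\tau$, with susceptibility \eqref{eq:chi},
  have gap $\delta$ and normal $n$, and they repel:
  \begin{equation}\label{eq:main}
    F^\tau(\delta n)\cdot n\ \geq\ \tfrac14\,\tau^6\,n\cdot V\ >\ 0.
  \end{equation}
  Moreover, the function $\delta\mapsto\E^\tau(\delta n)$ attains its
  minimum over $[\delta_-,\infty)$ at a finite gap larger than
  $\delta_+$.
\end{theorem}

The proofs of the proposition and of the theorem are in section
\ref{sec:proofs}.

\begin{remark}
  The two bodies are exchanged by the point reflection $x\mapsto a-x$,
  which preserves $\chi$. The theorem of \cite{KK06} on mirror images
  thus has no analogue for point reflections, even among convex bodies.
\end{remark}

\begin{remark}
  The tips may be almost aligned with the blades. Indeed,
  $\int_0^L\!\int_0^Ls^2t^2(s+t)^{-5}ds\,dt=5L/96$, and dominated
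  convergence in \eqref{eq:V1}--\eqref{eq:V2} gives
  $$
  \lim_{L\to0}\frac VL=\frac{5\sqrt2\,B}{576\pi^2}\,e_2 .
  $$
  Any unit vector with $n_1>0$ and $n_2>0$ therefore satisfies
  \textbf{(H-2)} when $L$ is small enough.
\end{remark}

\begin{remark}
  The corners play no role once $\tau$ and $\delta$ are fixed. If convex
  bodies converge to $K_1$ and $K_2$ in the Hausdorff distance, their
  indicator functions converge almost everywhere, and so the operators
  \eqref{eq:T} converge strongly. The forces then converge by lemmas
  \ref{lem:det} and \ref{lem:strong}, applied with the kernel
  \eqref{eq:kernel} restricted to fixed disjoint compact neighborhoods of
  $K_1$ and $K_2$. The normals converge as well, since the point of
  minimal norm of $K_2-K_1$ is unique. Hence there are smooth strictly
  convex bodies that repel.
\end{remark}

\begin{remark}
  The last statement of the theorem gives an equilibrium for bodies that
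  are constrained to slide along $n$. A constraint is needed, as it is in
  \cite{LMRRJ} and in agreement with \cite{RKE}. The proof shows that
  $\Phi$ contains a term $\Psi$ which is homogeneous of degree zero. This
  term does not contribute to $F^\tau\cdot n$, but it produces a
  tangential force of order $\tau^6/\delta$.
\end{remark}

\section{Interaction of a convex body with a point particle}
\label{sec:point}

We now show that repulsion disappears when the second object is a point.
In this section, $K$ is any compact convex set with non-empty interior
and the particle is located at $x\notin K$. We denote by $x_0$ the point
of $K$ closest to $x$, so that $x=x_0+\delta n$.

\subsection{The case of a point charge}

Let $K$ be an isolated neutral perfect conductor, and let
$\Gamma(w)=(4\pi|w|)^{-1}$. According to Thomson's principle, the energy
of its interaction with a unit charge at $x$ is
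\begin{equation}\label{eq:Thomson}
  U_K(x)=\inf_\mu\Big\{\frac12\iint\Gamma(y-y')\,d\mu(y)\,d\mu(y')
  +\int\Gamma(x-y)\,d\mu(y)\Big\}.
\end{equation}
The infimum is over the signed measures $\mu$ on $K$ such that $\mu(K)=0$
and $|\mu|$ has finite Coulomb energy.

\begin{theorem}\label{th:charge}
  The function $U_K$ is smooth and negative outside $K$, and the force
  $F=-\nabla U_K(x)$ satisfies $F\cdot n\leq-|U_K(x)|/\delta<0$.
\end{theorem}

In particular, a charge on the axis of a convex body of revolution is
always pulled towards the body, in contrast with the hemispherical shell
of \cite{LJ}.

\subsection{The case of an atom}

Let now $K$ be a dielectric with susceptibility $\chi(\kappa)$, and let
the particle have a polarizability $\beta(\kappa)$, which is a
continuous and bounded family of non-negative symmetric matrices. We
define a symmetric matrix $R=R(\kappa,x,K,\chi)\geq0$ by
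$$
  b\cdot Rb=\langle E_b,T(\kappa,K,\chi)E_b\rangle,\qquad
  E_b(y)=\one_K(y)\,G_\kappa(y-x)\,b,\qquad b\in\R^3.
$$
The Casimir-Polder energy at zero temperature is
\begin{equation}\label{eq:CP}
  \mathcal U(x)=-\frac1{2\pi}\int_0^\infty
  \tr\big[\beta(\kappa)\,R(\kappa,x,K,\chi(\kappa))\big]\,d\kappa.
\end{equation}
By \eqref{eq:bound}, it is of class $C^1$ outside $K$. We assume:

\medskip
\noindent\textbf{(H-3)}\quad The matrices $\kappa^2\chi(\kappa)$ and
$\kappa^2\beta(\kappa)$ are non-decreasing in $\kappa$.
\medskip

\noindent This holds for every response in the Kramers-Kronig form
$\int_0^\infty(\omega^2+\kappa^2)^{-1}d\sigma(\omega)$, where $\sigma$ is a
measure with values in the non-negative matrices.

\begin{theorem}\label{th:atom}
  Under \textbf{(H-3)}, we have
  $\mathcal U(x_0+\lambda\delta n)\geq\mathcal U(x)$ for all
  $\lambda\geq1$. Consequently, the force $F=-\nabla\mathcal U(x)$
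  satisfies $F\cdot n\leq0$.
\end{theorem}

\begin{remark}
  The proof explains the difference with theorem \ref{th:main}. Under a
  dilation by $\lambda$, the dispersion of the two objects costs at most a
  factor $\lambda^4$, and the integration in frequency gains a factor
  $\lambda^{-1}$. For a point particle, the remaining factor
  $\lambda^{-3}$ comes from the decay of the dipole field. A cone dilated
  about its tip need not provide this factor.
\end{remark}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Two convex bodies}

We prove here theorem \ref{th:thin}, proposition \ref{prop:contact} and
theorem \ref{th:main}.

\begin{proof}[Proof of theorem \ref{th:thin}]
  Let $\mathcal A\subset H$ be compact, let $a_*>0$ be the minimum of
  $a_1$ on $\mathcal A$, and let $\Lambda=\sup_\kappa|\chi(\kappa)|$. We
  first fix $\kappa$. By translation invariance, we may compute $\Xi$
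  from $Y=T_1^{1/2}X(a)T_2^{1/2}$, where $T_1$ and $T_2$ are the
  transition operators of $-K^\tau$ and $K^\tau$, and $X(a)$ has the
  kernel $G_\kappa(a+y-x)$ for $x\in-K^\tau$ and $y\in K^\tau$.

  We rescale with the unitary operator
  $$
  (JE)(x)=\tau^{3/2}E(A_\tau x).
  $$
  It commutes with constant matrices and conjugates $\one_{\pm K^\tau}$
  to $\one_{\pm K}$. The operator $JG_\kappa J^{-1}$ is the Fourier
  multiplier with symbol
  $\widehat G_\kappa(\xi_1,\xi_2/\tau,\xi_3/\tau^2)$. This symbol is
  bounded by one and tends to $e_3\otimes e_3$ whenever $\xi_3\neq0$. By
  dominated convergence, $JG_\kappa J^{-1}$ thus converges strongly to
  the multiplication by $e_3\otimes e_3$. Set $T_j^\tau=JT_jJ^{-1}$. It
  follows from \eqref{eq:T} and lemma \ref{lem:strong} that, strongly,
  \begin{equation}\label{eq:strong}
    (T_1^\tau)^{1/2}\to M^{1/2}\one_{-K},\qquad
    (T_2^\tau)^{1/2}\to M^{1/2}\one_{K},
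  \end{equation}
  where $M=\chi^{1/2}(I+v\otimes v)^{-1}\chi^{1/2}$ and
  $v=\chi^{1/2}e_3$. Since
  $(I+v\otimes v)^{-1}=I-v\otimes v/(1+|v|^2)$, this is the matrix
  \eqref{eq:M}.

  Next, $JX(a)J^{-1}=\tau^3X^\tau(a)$, where $X^\tau(a)$ has the kernel
  $$
  G_\kappa\big(a+A_\tau(y-x)\big),\qquad x\in-K,\quad y\in K.
  $$
  We use the same definition for $\tau=0$. The first coordinate of
  $a+A_\tau(y-x)$ is at least $a_*$. Therefore $X^\tau\to X^0$ and
  $\nabla_aX^\tau\to\nabla_aX^0$ in Hilbert-Schmidt norm, uniformly on
  $\mathcal A$. We now write
  $$
  JYJ^{-1}=\tau^3Z^\tau(a),\qquad
  Z^\tau(a)=(T_1^\tau)^{1/2}X^\tau(a)(T_2^\tau)^{1/2}.
  $$
  The operators $X^0(a)$ and $\partial_{a_i}X^0(a)$, for
  $a\in\mathcal A$, form a compact set of Hilbert-Schmidt operators. By
  \eqref{eq:strong} and lemma \ref{lem:strong}, $Z^\tau$ and its gradient
  converge in Hilbert-Schmidt norm, uniformly on $\mathcal A$, to
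  $Z^0=M^{1/2}X^0M^{1/2}$ and its gradient. In addition,
  \eqref{eq:bound} and $\|T_j\|\leq\Lambda$ give
  \begin{equation}\label{eq:dom}
    \|Z^\tau(a)\|_2+\|\nabla_aZ^\tau(a)\|_2\leq Ce^{-\kappa a_*/2},
  \end{equation}
  with $C$ independent of $\kappa$, $\tau$ and $a\in\mathcal A$.

  Lemma \ref{lem:det}, with $\theta=\Lambda/(1+\Lambda)$, now yields
  $$
  \big|\Xi-\tau^6\|Z^\tau\|_2^2\big|
  +\big|\nabla_a\Xi-\tau^6\nabla_a\|Z^\tau\|_2^2\big|
  \leq C\tau^{12}e^{-2\kappa a_*}.
  $$
  We integrate with respect to $m$. By \eqref{eq:dom} and dominated
  convergence, $-\tau^{-6}\E^\tau$ converges to $\int\|Z^0\|_2^2\,dm$,
  together with its gradient, uniformly on $\mathcal A$. Finally,
  $$
  \|Z^0(a)\|_2^2=\int_{-K}\int_K
  \tr\Big[\big(MG_\kappa(a+(y_1-x_1)e_1)\big)^2\Big]\,dy\,dx.
  $$
  The section of $K$ by the plane $\{y_1=t\}$ has area $t^2$, so the limit
  is \eqref{eq:PhiM}.
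\end{proof}

\begin{proof}[Proof of proposition \ref{prop:contact}]
  Let
  $$
  c(w)=1-3\frac{(d\cdot w)^2}{|w|^2},\qquad
  p(z)=\Big(1+z+\frac{z^2}3\Big)e^{-z},\qquad
  q(z)=\frac23z^2e^{-z}.
  $$
  Substituting $(d\cdot w)^2/r^2=(1-c)/3$ in \eqref{eq:kernel}, we find
  \begin{equation}\label{eq:g}
    d\cdot G_\kappa(w)d=\frac{c(w)\,p(\kappa r)+q(\kappa r)}{4\pi r^3}.
  \end{equation}
  The function $c$ is smooth and homogeneous of degree zero. Our choice of
  $d$ gives, for $\rho>0$,
  \begin{equation}\label{eq:magic}
    c(\rho e_1)=0,\qquad \nabla c(\rho e_1)=\frac{2\sqrt2}{\rho}\,e_2.
  \end{equation}
  For $M=\alpha\,d\otimes d$, we have
  $\tr[(MG_\kappa)^2]=\alpha^2(d\cdot G_\kappa d)^2$. Hence
  $$
  \Phi(a)=\int_0^\infty W(\rho)\,u(a+\rho e_1)\,d\rho,\qquad
  u(w)=\int\alpha^2\,\big(d\cdot G_\kappa(w)d\big)^2\,dm(\kappa),
  $$
  where $W(\rho)\,d\rho$ is the image of the measure $s^2t^2\,ds\,dt$ on
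  $[0,L]^2$ under the map $(s,t)\mapsto s+t$. Since
  $\int_0^\rho s^2(\rho-s)^2ds=\rho^5/30$, we have
  \begin{equation}\label{eq:W}
    0\leq W(\rho)\leq\frac{\rho^5}{30},\qquad
    W(\rho)=\frac{\rho^5}{30}\ \textrm{ for }\rho\leq L,\qquad
    W(\rho)=0\ \textrm{ for }\rho\geq2L.
  \end{equation}
  We will use repeatedly that
  \begin{equation}\label{eq:dist}
    |a+\rho e_1|\geq\max(|a|,\rho),\qquad a\in H,\quad\rho\geq0.
  \end{equation}

  We split $u=u_0+u_1$ into a static and a retarded part:
  \begin{align*}
    u_0(w)&=\frac{c(w)^2}{16\pi^2r^6}\int\alpha^2\,dm,\\
    u_1(w)&=\frac1{16\pi^2r^6}\int\alpha^2
    \big[c^2(p^2-1)+2c\,pq+q^2\big]\,dm,
  \end{align*}
  where $p$ and $q$ are evaluated at $\kappa r$. The integral
  $\int\alpha^2dm$ is finite by \textbf{(H-1)}, since $\alpha$ is bounded.
  We write accordingly $\Phi=\Phi_0+\Phi_1$.

  Consider first the static part. The unit vector in the direction of
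  $a+\rho e_1$ is at distance at most $2|a|/\rho$ from $e_1$, so that
  $|c(a+\rho e_1)|\leq C|a|/\rho$ by \eqref{eq:magic}. Since
  $|\nabla u_0|\leq C|c|\,r^{-7}$, it follows that
  \begin{equation}\label{eq:u0}
    u_0(a+\rho e_1)\leq C|a|^2\rho^{-8},\qquad
    |\nabla u_0(a+\rho e_1)|\leq C|a|\,\rho^{-8}.
  \end{equation}
  Using \eqref{eq:u0} for large $\rho$ and \eqref{eq:dist} for small
  $\rho$, we see that
  $$
  \Psi(a)=\int_0^\infty\frac{\rho^5}{30}\,u_0(a+\rho e_1)\,d\rho
  $$
  is finite and of class $C^1$ in $H$. The condition $c(e_1)=0$ is
  essential here, as the integral would otherwise diverge
  logarithmically. Because $u_0$ is homogeneous of degree $-6$, the change
  of variable $\rho\mapsto\lambda\rho$ gives $\Psi(\lambda a)=\Psi(a)$.
  Hence $n\cdot\nabla\Psi(\delta n)=0$. By \eqref{eq:W},
  $$
  \Phi_0(a)=\Psi(a)-\int_L^\infty\Big(\frac{\rho^5}{30}-W(\rho)\Big)
  u_0(a+\rho e_1)\,d\rho,
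  $$
  and \eqref{eq:u0} yields
  \begin{equation}\label{eq:Phi0}
    |n\cdot\nabla\Phi_0(\delta n)|\leq
    C\delta\int_L^\infty\rho^{-3}\,d\rho\ \longrightarrow\ 0
    \qquad\textrm{as }\delta\to0.
  \end{equation}

  We turn to the retarded part. The functions $p$ and $q$ are bounded, and
  $p'(z)=-\frac13z(1+z)e^{-z}$. Thus, for all $z\geq0$,
  $$
  |p(z)-1|+z|p'(z)|+q(z)+z|q'(z)|\leq Cz^2.
  $$
  Together with $|c|+r|\nabla c|\leq C$ and \textbf{(H-1)}, this shows that
  $u_1$ is of class $C^1$ away from the origin, with
  $$
  |\nabla u_1(w)|\leq CB\,|w|^{-5}.
  $$
  By \eqref{eq:W} and \eqref{eq:dist}, the function
  $W(\rho)\nabla u_1(a+\rho e_1)$ is then bounded uniformly in $a\in H$
  and $\rho>0$, and it vanishes for $\rho\geq2L$. Dominated convergence
  gives
  \begin{equation}\label{eq:Phi1}
    \lim_{\delta\to0^+}\nabla\Phi_1(\delta n)
    =\int_0^{2L}W(\rho)\,\nabla u_1(\rho e_1)\,d\rho .
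  \end{equation}

  It remains to evaluate the gradient on the axis. By \eqref{eq:magic},
  the term $c^2(p^2-1)$ does not contribute, and in the term $2c\,pq$ only
  the derivative of $c$ contributes. With $z=\kappa\rho$ and
  $\rho^{-6}q^2=\frac49\kappa^4\rho^{-2}e^{-2z}$, we obtain
  \begin{align*}
    \nabla u_1(\rho e_1)&=\frac1{16\pi^2}\int\alpha^2
    \Big[\partial_\rho\big(\rho^{-6}q^2\big)\,e_1
    +\frac{4\sqrt2\,pq}{\rho^7}\,e_2\Big]\,dm\\
    &=\frac1{\pi^2\rho^5}\int\kappa^2\alpha^2e^{-2z}
    \Big[-\frac{z^2(1+z)}{18}\,e_1
    +\frac{\sqrt2}{6}\Big(1+z+\frac{z^2}3\Big)e_2\Big]\,dm.
  \end{align*}
  The right-hand side of \eqref{eq:Phi1} is therefore the vector $V$ given
  by \eqref{eq:V1}--\eqref{eq:V2}, and the result follows from
  \eqref{eq:Phi0}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
  By proposition \ref{prop:contact} and \textbf{(H-2)}, there is
  $\delta_+>0$ such that
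  $$
  n\cdot\nabla\Phi(\delta n)\geq\tfrac34\,n\cdot V,\qquad
  0<\delta\leq\delta_+.
  $$
  Fix $\delta_-\in(0,\delta_+)$ and let
  $\mathcal A=\{\delta n:\ \delta_-\leq\delta\leq\delta_+\}$, a compact
  subset of $H$. With $d'=e_3\times d$, the tensor \eqref{eq:M} associated
  with \eqref{eq:chi} is
  $$
  M=\alpha\,d\otimes d+\alpha_\perp\,d'\otimes d'
  +\frac{\alpha_\perp}{1+\alpha_\perp}\,e_3\otimes e_3.
  $$
  If $\alpha_\perp\leq\nu\alpha$ with $\nu\leq1$, then $|M|\leq\alpha$ and
  $|M-\alpha\,d\otimes d|\leq\nu\alpha$. It follows from \eqref{eq:PhiM}
  and \eqref{eq:bound} that
  $$
  |\nabla\Phi_M-\nabla\Phi|\leq C\nu\,L^6\delta_-^{-7}\int\alpha^2\,dm
  \qquad\textrm{on }\mathcal A.
  $$
  We choose $\nu$ so that the right-hand side is at most
  $\frac14n\cdot V$. By theorem \ref{th:thin}, we also have
  $|\tau^{-6}F^\tau-\nabla\Phi_M|\leq\frac14n\cdot V$ on $\mathcal A$ for
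  small $\tau$. The three estimates together give \eqref{eq:main}.

  We next identify the gap and the normal. Since $K^\tau$ is convex,
  $K_2-K_1=\delta n+2K^\tau$. A point of $K^\tau$ has the form
  $x=s(1,\tau y_1,\tau^2y_2)$ with $s\geq0$ and $y\in\Delta$. As $n_1>0$,
  we have $n\cdot x\geq0$ on $K^\tau$ when $\tau$ is small. Hence
  $|\delta n+2x|\geq\delta$, with equality at $x=0$, and the point of
  minimal norm of $K_2-K_1$ is $\delta n$. This holds for every
  $\delta>0$.

  Finally, the function $\delta\mapsto\E^\tau(\delta n)$ is non-positive
  and of class $C^1$, has a negative derivative on $[\delta_-,\delta_+]$,
  and tends to zero at infinity. It thus attains its minimum over
  $[\delta_-,\infty)$ at a point of $(\delta_+,\infty)$.
\end{proof}

\subsection{A convex body and a point particle}

In both proofs we take $x_0$ as the origin, so that $x=\delta n$ and
$\lambda^{-1}K\subset K$ for $\lambda\geq1$.

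\begin{proof}[Proof of theorem \ref{th:charge}]
  Let $\sigma_x$ be a smooth unit charge, radial about $x$ and supported
  in a small ball. Its potential equals $\Gamma(x-\cdot)$ on $K$. Let
  $\Pi$ be the orthogonal projection, for the Coulomb energy, onto the
  closure of the measures admitted in \eqref{eq:Thomson}. Then
  $U_K(x)=-\frac12\|\Pi\sigma_x\|^2$ in the energy norm, so that $U_K$ is
  finite and smooth. It is negative because $\Gamma(x-\cdot)$ is not
  constant in the interior of $K$.

  Dilating the measures in \eqref{eq:Thomson} gives
  $U_K(\lambda x)=\lambda^{-1}U_{\lambda^{-1}K}(x)$. For $\lambda\geq1$,
  every measure admitted for $\lambda^{-1}K$ is admitted for $K$, whence
  $U_K(\lambda x)\geq\lambda^{-1}U_K(x)$. Differentiating at $\lambda=1$,
  we get $\delta\,n\cdot\nabla U_K(x)\geq-U_K(x)$, which is the announced
  inequality.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:atom}]
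  By \eqref{eq:kernel}, $G_\kappa(\lambda w)=\lambda^{-3}G_{\lambda\kappa}(w)$.
  The unitary dilation used in proposition \ref{prop:basic} then gives,
  for a fixed matrix $\chi$,
  $$
  R(\kappa,\lambda x,K,\chi)
  =\lambda^{-3}R(\lambda\kappa,x,\lambda^{-1}K,\chi).
  $$
  After a change of variable in \eqref{eq:CP}, we obtain
  $$
  -\mathcal U(\lambda x)=\frac{\lambda^{-4}}{2\pi}\int_0^\infty
  \tr\big[\beta(\kappa/\lambda)\,
  R(\kappa,x,\lambda^{-1}K,\chi(\kappa/\lambda))\big]\,d\kappa.
  $$
  Let $\lambda\geq1$. By \textbf{(H-3)}, we have
  $\beta(\kappa/\lambda)\leq\lambda^2\beta(\kappa)$ and
  $\chi(\kappa/\lambda)\leq\lambda^2\chi(\kappa)$. Item (i) of proposition
  \ref{prop:basic} yields
  $$
  R(\kappa,x,\lambda^{-1}K,\chi(\kappa/\lambda))
  \leq R(\kappa,x,K,\lambda^2\chi(\kappa))
  \leq\lambda^2R(\kappa,x,K,\chi(\kappa)).
  $$
  The trace of a product of two non-negative matrices is non-decreasing in
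  each factor. Hence $-\mathcal U(\lambda x)\leq-\mathcal U(x)$.
\end{proof}

\subsection{Appendix}

We record here the two standard facts on Hilbert-Schmidt operators that
were used above; see e.g. \cite{Simon}.

\begin{lemma}\label{lem:det}
  Let $Y$ be a Hilbert-Schmidt operator on a real Hilbert space, of class
  $C^1$ in Hilbert-Schmidt norm with respect to a real parameter, and such
  that $\|Y\|\leq\theta<1$. Then $\Xi=-\log\det(I-YY^*)$ is of class $C^1$
  and
  $$
  0\leq\Xi-\|Y\|_2^2\leq\frac{\|Y\|_2^4}{1-\theta^2},\qquad
  \big|\Xi'-(\|Y\|_2^2)'\big|\leq
  \frac{2\,\|Y\|_2^3\,\|Y'\|_2}{1-\theta^2}.
  $$
\end{lemma}

\begin{proof}
  The operator $N=YY^*$ is of class $C^1$ in trace norm, and
  $0\leq N\leq\theta^2I$. We have $\Xi=\sum_{k\geq1}\frac1k\tr N^k$, with
  $\tr N=\|Y\|_2^2$ and $\tr N^k\leq\theta^{2(k-2)}\|Y\|_2^4$ for
  $k\geq2$. This gives the first estimate. Differentiating the series, we
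  find $\Xi'-\tr N'=\tr[N(I-N)^{-1}N']$. The second estimate follows,
  since $\|N\|\leq\|Y\|_2^2$ and the trace norm of $N'$ is at most
  $2\|Y\|_2\|Y'\|_2$.
\end{proof}

\begin{lemma}\label{lem:strong}
  Let $P_k$ and $Q_k$ be uniformly bounded non-negative operators that
  converge strongly to $P$ and $Q$. Then $f(P_k)\to f(P)$ strongly for
  every continuous function $f$ on $[0,\infty)$. Moreover,
  $\|P_kXQ_k-PXQ\|_2\to0$, uniformly for $X$ in any compact set of
  Hilbert-Schmidt operators.
\end{lemma}

\begin{proof}
  The first statement is clear for polynomials and follows in general by
  uniform approximation. If $X=u\otimes v$ has rank one, then
  $P_kXQ_k=(P_ku)\otimes(Q_kv)$ converges to $PXQ$ in Hilbert-Schmidt
  norm. The maps $X\mapsto P_kXQ_k$ are uniformly bounded, and operators
  of finite rank are dense. The convergence therefore holds for every $X$,
  and uniformly on compact sets.
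\end{proof}

\end{document}
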